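\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal integrability of the $p-$Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the off-diagonal $p-$Bergman kernel on bounded strongly pseudoconvex domains with smooth boundary in $\C^n$. For $1\le p<2$ we show that $K_p(\cdot,z)\in L^\tau$ whenever $\tau<2p\sqrt{n+1}/(2\sqrt{n+1}-1)$. For $1<p<2$ and every large $n$ we construct such a domain on which $K_p(\cdot,z)$ is unbounded, and does not even belong to $L^{p+C_p/\sqrt n}$. Thus the optimal gain of integrability is of order $n^{-1/2}$. As an application, the $p-$Bergman projection of a test function need not be bounded.
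\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whether a convex variational problem with smooth data has a smooth minimizer is an old question. For scalar elliptic problems the theorem of De Giorgi and Nash gives a positive answer. For systems, Ne\v{c}as \cite{Necas} found singular minimizers in high dimensions, and \v{S}ver\'ak-Yan \cite{SY} found unbounded ones.

The basic minimizing problem of complex analysis is that of Bergman. Let $\Omega\subset\C^n$ be a bounded domain, and let $A^p(\Omega)$ be the space of $L^p$ holomorphic functions on $\Omega$. For $p\ge1$ the problem
\[
m_p(z):=\inf\{\|f\|_p: f\in A^p(\Omega),\ f(z)=1\}
\]
has a unique solution $m_p(\cdot,z)$. Following Chen-Zhang \cite{CZ}, one calls $K_p(\cdot,z):=m_p(z)^{-p}\,m_p(\cdot,z)$ the off-diagonal $p-$Bergman kernel. With the notation $\sigma(a):=|a|^{p-2}\bar a$ and $\sigma(0):=0$, the Euler-Lagrange equation reads
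\begin{equation}\label{eq:RPF}
\int_\Omega\sigma(m_p(\cdot,z))\,h=m_p(z)^p\,h(z),\qquad\forall\,h\in A^p(\Omega)
\end{equation}
(\cite{CZ}, Theorem 2.13). For $p=2$ this equation is linear, and Kerzman's theorem \cite{Kerzman72} gives $K_2(\cdot,z)\in C^\infty(\overline\Omega)$ when $\Omega$ is strongly pseudoconvex with smooth boundary.

For $p\ne2$, Chen-Xiong \cite{CX2} proved that the diagonal kernel is locally $C^{1,1}$. They also obtained two results on the behavior of $K_p(\cdot,z)$ at the boundary. First, there are smooth strongly pseudoconvex domains such that, given $\alpha>0$, one has $K_{2k}(\cdot,z)\notin C^\alpha(\overline\Omega)$ for suitable $k$ and $z$ (\cite{CX2}, Theorem 1.6). These kernels are roots of functions that vanish at a boundary point, and they are bounded. Second, extending the case $p=2$ treated in \cite{Chen17}, they proved a higher integrability theorem for $1\le p\le2$ (\cite{CX1}; \cite{CX2}, Proposition 6.2). On smooth strongly pseudoconvex domains it gives
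\begin{equation}\label{eq:old}
K_p(\cdot,z)\in L^\tau(\Omega)\qquad\text{for}\qquad\tau<\frac{2pn}{2n-1}.
\end{equation}
In the unit disc, the regularity of extremal functions in $A^p$ has been studied by Ryabykh \cite{Ryabykh}, Khavinson-Stessin \cite{KS} and Ferguson \cite{Ferguson}, among others. In several variables there is a wide gap between \eqref{eq:old} and Kerzman's theorem, which leads to the following

\begin{problem}
How singular can $K_p(\cdot,z)$ be on a smooth strongly pseudoconvex domain? In particular, is it always bounded?
\end{problem}

Our first result replaces $n$ by $\sqrt{n+1}$ in \eqref{eq:old}.

\begin{theorem}\label{th:positive}
Let $1\le p<2$, and let $\Omega\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^\infty-$boundary. Then for every $z\in\Omega$,
\[
K_p(\cdot,z)\in L^\tau(\Omega)\qquad\text{for}\qquad\tau<\frac{2p\sqrt{n+1}}{2\sqrt{n+1}-1}.
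\]
\end{theorem}

The main result of the paper is that the square root cannot be improved. We write $\delta$ for the boundary distance.

\begin{theorem}\label{th:negative}
For each $1<p<2$ there is a constant $C_p$ with the following property. For every sufficiently large $n$ there exist a bounded strongly pseudoconvex domain $\Omega\subset\C^n$ with $C^\infty-$boundary, containing $0$, and a number $1\le\beta\le C_p\sqrt n$, such that
\begin{enumerate}
\item[$(1)$] $|K_p(\cdot,0)|^p\asymp\delta^{\,\beta-n-1}$ along a curve tending to $\partial\Omega$;
\item[$(2)$] $K_p(\cdot,0)\notin L^\tau(\Omega)$ for $\tau\ge\dfrac{p(n+1)}{n+1-\beta}$.
\end{enumerate}
\end{theorem}

Every $f\in A^p(\Omega)$ satisfies $|f|^p\lesssim\delta^{-n-1}$ by the mean-value inequality. So the kernel in Theorem \ref{th:negative} grows almost as fast as an $L^p$ holomorphic function can. For large $n$ it does not belong to the classical Bergman space $A^2(\Omega)$.

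Let $\tau_n(p)$ be the supremum of all $\tau$ such that $K_p(\cdot,z)\in L^\tau(\Omega)$ for every bounded smooth strongly pseudoconvex domain $\Omega\subset\C^n$ and every $z\in\Omega$. Kerzman's theorem gives $\tau_n(2)=\infty$. The two theorems above immediately yield

\begin{corollary}\label{cor:sharp}
For every $1<p<2$,
\[
\tau_n(p)-p\asymp\frac1{\sqrt n}\qquad(n\to\infty).
\]
\end{corollary}

The $p-$Bergman projection $P_p$ of \cite{CZ} sends a function in $L^p(\Omega)$ to the nearest point of $A^p(\Omega)$. On smooth strongly pseudoconvex domains, $P_2$ preserves $C^\infty(\overline\Omega)$ by Kohn's theory. In contrast, we have

\begin{corollary}\label{cor:projection}
Let $p,\Omega,\beta$ be as in Theorem \ref{th:negative}. There exists $u\in C_0^\infty(\Omega)$ such that $P_pu\notin L^\tau(\Omega)$ for $\tau\ge p(n+1)/(n+1-\beta)$.
\end{corollary}

To prove Theorem \ref{th:positive}, we test \eqref{eq:RPF} against a holomorphic correction of $f|f|^{\tau-p}$, where $f=m_p(\cdot,z)$. Test functions of this kind are familiar from the work of Iwaniec-Sbordone \cite{IS} on variational integrals. The correction is made by an $L^2$ estimate for $\dbar$ whose weight contains $(2-p)\log|f|$, a device used in \cite{BP} and \cite{CX1}.

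The proof of Theorem \ref{th:negative} has three steps. As in \cite{Necas} and \cite{SY}, we begin with a singular solution that is homogeneous under dilations. It is not explicit: we obtain it at the threshold where a functional with a sign-changing weight ceases to be nonnegative, and we locate this threshold with random polynomials. Next, we join the singular solution to the regular one by a path of homogeneous solutions, allowing the weight to vary. Finally, we run through this path very slowly while approaching a boundary point. The error is localized by an estimate of Agmon type (compare \cite{Delin}) and then absorbed into the weight. The domain $\Omega$ is the Hartogs domain defined by this weight, as in the Forelli-Rudin construction (cf. \cite{Ligocka}).

\section{Preliminaries}

\subsection{Some inequalities}

Let $1<p<2$ and $1/p+1/q=1$. For $a,b\in\C$ one has the standard inequalities (cf. \cite{Lindqvist})
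\begin{align}
\mathrm{Re}\,\{(\sigma(a)-\sigma(b))(a-b)\}&\ge(p-1)(|a|+|b|)^{p-2}|a-b|^2,\label{eq:mono}\\
|\sigma(a)-\sigma(b)|&\le C(|a|+|b|)^{p-2}|a-b|\le C|a-b|^{p-1}.\label{eq:cont}
\end{align}
For any positive measure, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\int|h|^p\le\left(\int(|f|+|g|)^{p-2}|h|^2\right)^{p/2}\left(\int(|f|+|g|)^p\right)^{1-p/2}.
\end{equation}
Let $\omega$ be a positive continuous weight on a domain $D$. Every bounded linear functional $\ell$ on the weighted space $A^p(D,\omega)$ has the form
\begin{equation}\label{eq:rep}
\ell(h)=\int_D\sigma(f)\,h\,\omega
\end{equation}
with $f\in A^p(D,\omega)$: it suffices to minimize $\frac1p\|f\|^p-\mathrm{Re}\,\ell(f)$. By \eqref{eq:mono} and \eqref{eq:Holder}, $f$ is unique and depends continuously on $\ell$. If $f\ne0$ and $\ell(h)=c\,h(z)$, then H\"older's inequality shows that $f/f(z)$ has the least norm among the functions equal to $1$ at $z$.

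\subsection{Two estimates for $\dbar$}

We write $\LL u=\sum u_{j\bar k}\,dz_j\,d\bar z_k$ for the Levi form and $\ee=\sum|dz_j|^2$ for the Euclidean form. Let $D$ be a pseudoconvex domain, $\varphi$ a plurisubharmonic (psh) function on $D$, and $w$ a $\dbar-$closed $(0,1)-$form.

If $\LL\varphi\ge N\ee$ as currents, with $N$ a positive continuous function, then by H\"ormander's theorem \cite{Hormander} there is a solution of $\dbar u=w$ with
\begin{equation}\label{eq:Hormander}
\int_D|u|^2e^{-\varphi}\le2\int_D|w|^2N^{-1}e^{-\varphi}.
\end{equation}
If $\psi$ is smooth and strictly psh, $\Theta=\LL\psi$ and $|\partial\psi|_\Theta\le1$, then by the theorem of Donnelly-Fefferman \cite{DF}, with the constant of B{\l}ocki \cite{Blocki}, there is a solution with
\begin{equation}\label{eq:DF}
\int_D|u|^2e^{-\varphi}\le4\int_D|w|_\Theta^2\,e^{-\varphi}.
\end{equation}
In both cases the right-hand side is assumed to be finite. We also fix a smooth function $0\le\vartheta\le1$ on $\R$ which equals $1$ on $[-\frac14,\frac14]$ and $0$ outside $[-\frac12,\frac12]$.

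\subsection{A balayage lemma}

The following lemma allows us to trade a source in the interior for a change of the weight. We write $\|\nu\|$ for the total variation of a measure $\nu$.

\begin{lemma}\label{lm:balayage}
Let $D$ be a domain, $K\subset D$ a compact set and $\mathcal F$ a compact subset of $\mathcal O(D)\setminus\{0\}$. To each $f\in\mathcal F$ and each complex measure $\nu$ on $K$ one can assign, continuously in $(f,\nu)$, a real function $\eta\in C^\infty(D)$ supported in a fixed compact subset of $D$, such that $\|\eta\|_{C^l}\le C_l\|\nu\|$ for all $l$, and
\[
\int h\,d\nu=\int_D\sigma(f)\,h\,\eta\,dV,\qquad\forall\,h\in\mathcal O(D),
\]
whenever $\int f\,d\nu$ is real.
\end{lemma}

\begin{proof}
Using a partition of unity on $\mathcal F$, we may assume that $f$ is close to a fixed $f_0\in\mathcal F$. Let $Z=f_0^{-1}(0)$. Each point of $K$ is the center of a closed affine disc in $D$ whose boundary misses $Z$, and small translates of this disc have the same property. Averaging over the boundaries of such discs, we replace $\nu$ by a measure $\nu'$ on a fixed compact set $K_1\subset D\setminus Z$. It depends linearly on $\nu$, satisfies $\|\nu'\|\le\|\nu\|$, and acts on $\mathcal O(D)$ as $\nu$ does.

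Since $D\setminus Z$ is connected, we can join a base point $y_0$ to each $y\in K_1$ by a path $\gamma_y$ of bounded length, depending measurably on $y$ and lying in a fixed compact set $K_2\subset D\setminus Z$. Write $f\nu'=\alpha_1+i\alpha_2$ with real measures $\alpha_1,\alpha_2$, and define a real distribution of order one by
\[
T(g):=\int g\,d\alpha_1+\int\Big(\int_{\gamma_y}dg\circ J\Big)d\alpha_2(y),
\]
where $J$ is the complex structure. If $\int f\,d\nu$ is real, then $\alpha_2(K_1)=0$. For $g$ holomorphic near $K_2$ we have $dg\circ J=i\,dg$, so that $T(g)=\int gf\,d\nu'$. Take $g=h/f$. By the mean-value property, the function $\eta:=|f|^{-p}\,(T*\varrho)$ has the required properties, where $\varrho$ is a radial mollifier with small support.
\end{proof}

\section{Higher integrability of $K_p(\cdot,z)$}

Let $\Omega$ be as in Theorem \ref{th:positive}. Choose a smooth defining function $\rho$, positive in $\Omega$, such that $-\rho$ is strictly psh near $\overline\Omega$. Put $\psi=-\log\rho$, $\Theta=\LL\psi$ and $\Delta=\sum\Theta^{j\bar k}\partial_j\partial_{\bar k}$. Then
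\[
|\partial\psi|_\Theta\le1,\qquad\Delta\psi=n,\qquad\Theta\ge c\rho^{-1}\ee,\qquad\det\Theta=E\rho^{-n-1},
\]
where $E$ is smooth and positive on $\overline\Omega$. Since $\Theta$ is K\"ahler, $\Delta$ is symmetric with respect to $\det\Theta\,dV$. The factor $\sqrt{n+1}$ comes from the following lemma.

\begin{lemma}\label{lm:gradient}
Let $f\in A^\tau(\Omega)$, $0<a\le1/2$, $0<\eps<1$ and $I:=\int_\Omega|f|^\tau(\rho+\eps)^{-a}$. Then
\[
\frac{\tau^2}4\int_\Omega|f|^{\tau-2}|\partial f|_\Theta^2\,(\rho+\eps)^{-a}\le(n+1)I+C,
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Write $\rho^{n+1}(\rho+\eps)^{-a}=e^{g(\psi)}$. Then $n\le-g'\le n+1$ and $g''\le0$, so that
\[
\Delta e^{g}=e^g\left\{(g'^2+g'')|\partial\psi|_\Theta^2+ng'\right\}\le e^g|g'|(|g'|-n)\le(n+1)e^g.
\]
We have $|\partial E|_\Theta=O(\sqrt\rho)$ and $\Delta E=O(\rho)$. Hence, for large $R$, the compactly supported function $G=\vartheta(\psi/R)\,e^g/E$ satisfies
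\[
\Delta G\le(n+1+C\sqrt\rho+C/R)\,e^g/E.
\]
On the other hand, $\Delta|f|^\tau\ge\frac{\tau^2}4|f|^{\tau-2}|\partial f|^2_\Theta$ as measures. Multiply this by $G\det\Theta$, integrate by parts and let $R\to\infty$. Since $\sqrt\rho\,(\rho+\eps)^{-a}$ is bounded uniformly in $\eps$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}]
Let $f=m_p(\cdot,z)$, and fix $\tau_1>p$ below the stated bound. This means that $2(1-p/\tau_1)\sqrt{n+1}<1$. Choose $0<a\le1/2$ such that
\[
\kappa:=2(1-p/\tau_1)\sqrt{n+1}+2a<1.
\]
We claim that for $p\le\tau\le\tau_1$,
\begin{equation}\label{eq:step}
f\in L^\tau(\Omega)\quad\Longrightarrow\quad\int_\Omega|f|^\tau\rho^{-a}<\infty.
\end{equation}
Since $|f|^p\le C\rho^{-2n}$, the conclusion of \eqref{eq:step} implies $f\in L^{\tau+ap/(2n)}$. Starting from $\tau=p$, we reach $\tau_1$ in finitely many steps. So it remains to prove \eqref{eq:step}.

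Put $\Phi=|f|^{\tau-p}(\rho+\eps)^{-a}$ and $I=\int|f|^p\Phi<\infty$. The function
\[
\varphi:=(2-p)\log|f|+\log\Phi=(2+\tau-2p)\log|f|-a\log(\rho+\eps)
\]
is psh. Let $\|\cdot\|$ be the norm of $L^2(e^{-\varphi})$, so that $\|f\Phi\|^2=I$. We have
\[
\dbar(f\Phi)=f\Phi\left(\frac{\tau-p}2\,\frac{\overline{\partial f}}{\bar f}-a\,\frac{\dbar\rho}{\rho+\eps}\right).
\]
By \eqref{eq:DF}, Minkowski's inequality and Lemma \ref{lm:gradient}, there is a solution of $\dbar u=\dbar(f\Phi)$ with
\[
\|u\|\le2\left(\frac{\tau-p}{\tau}\sqrt{(n+1)I+C}+a\sqrt I\right)\le\kappa\sqrt I+C.
\]
Here and below, $C$ is independent of $\eps$. The function $h=f\Phi-u$ is holomorphic, and $\|h\|\le2\sqrt I+C$. The mean-value inequality near $z$ gives $|h(z)|\le C(\sqrt I+1)$.

Put $\tau'=\tau/(1+\tau-p)\ge1$. Since $f\in L^\tau$ and $\|h\|<\infty$, H\"older's inequality shows that $h\in A^{\tau'}(\Omega)$. The exponent conjugate to $\tau'$ is $\tau/(p-1)$, and $\sigma(f)\in L^{\tau/(p-1)}$. Moreover, functions holomorphic near $\overline\Omega$ are dense in $A^{\tau'}(\Omega)$ by Kerzman's approximation theorem \cite{Kerzman71}. Thus \eqref{eq:RPF} holds for $h$, and
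\[
I=\int_\Omega\sigma(f)h+\int_\Omega\sigma(f)u\le C|h(z)|+\sqrt I\,\|u\|\le\kappa I+C(\sqrt I+1).
\]
It follows that $I\le C$. Letting $\eps\to0$, we obtain \eqref{eq:step}.
\end{proof}

\section{Singular homogeneous solutions}

From now on $1<p<2$. We write $n=k+d+1$, where $k$ is an absolute constant given by Lemma \ref{lm:weights} below and $d$ is large.

\subsection{Cylindrical coordinates}

For $\zeta=s+i\theta\in\C$ and $\xi\in\C^d$, put
\[
t=|\xi|^2,\qquad x=1-t,\qquad r=\cos\theta-t.
\]
Define
\[
\Sigma=\{(\theta,\xi):|\theta|<\pi/2,\ r>0\},\qquad X=\{(\zeta,\xi):(\theta,\xi)\in\Sigma\},\qquad d\mu=r^k\,dV.
\]
The map
\[
\Psi(\zeta,\xi)=\left(\tanh\frac\zeta2,\ \frac{\xi}{\cosh(\zeta/2)}\right)
\]
is a biholomorphism from $X$ onto the unit ball $\B^{d+1}$. It sends $o=(0,0)$ to $0$, and the ends $s\to\pm\infty$ to the points $(\pm1,0)$. Translations in $s$ correspond to the dilations of the Siegel domain. We have $1-|\Psi|^2=r/|\cosh(\zeta/2)|^2$, and the Jacobian of $\Psi$ is $\frac12\cosh(\zeta/2)^{-d-2}$. Therefore
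\begin{equation}\label{eq:pullback}
\Psi^*\big((1-|z|^2)^k\,dV\big)=c\,|f_\circ|^p\,d\mu,\qquad f_\circ:=\big(2\cosh(\zeta/2)\big)^{-2(n+1)/p}.
\end{equation}
The mean-value property on the ball now gives
\begin{equation}\label{eq:circ}
\int_X\sigma(f_\circ)\,h\,d\mu=c\,h(o),\qquad\forall\,h\in A^p(X,\mu).
\end{equation}
Henceforth $\Theta$ denotes the form
\begin{equation}\label{eq:Theta}
\Theta:=\LL(-\log r)=\frac{|d\xi|^2+\frac14\cos\theta\,|d\zeta|^2}{r}+\frac{|\partial r|^2}{r^2}\ge\frac14\,\ee.
\end{equation}

For $b\ge0$, consider the following function on $\B^d$:
\[
W_b:=\int_{-\pi/2}^{\pi/2}(\cos\theta-t)_+^k\cos b\theta\,d\theta.
\]
The substitution $\sqrt2\sin(\theta/2)=y\sqrt x$ shows that $W_b=x^{k+1/2}w_b(x)$, where $w_b(x)$ is smooth in $(b,x)\in[0,\infty)\times[0,1]$ and $w_b(0)>0$. For $b\le1$, $w_b$ is positive on $[0,1]$. Integrating first in $t$, we get, for $m>0$,
\begin{equation}\label{eq:moments}
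\int_0^1t^{m-1}W_b\,dt=\frac{k!\,\Gamma(m)}{\Gamma(m+k+1)}\int_{-\pi/2}^{\pi/2}\cos^{m+k}\theta\,\cos b\theta\,d\theta.
\end{equation}
Let $\mathcal A:=A^p(\B^d,x^{k+1/2})$.

\begin{definition}
A\/ {\rm model} is a triple $(b,F,\omega)$, where $b\ge1$, $F\in\mathcal A\setminus\{0\}$ and $\omega\in C^\infty(\overline\Sigma)$ is positive, such that $\LL\log\omega\le\frac k2\Theta$ on $X$ and
\begin{equation}\label{eq:model}
\int_\Sigma\sigma(F(\xi))\,H(\xi)\,e^{-ib\theta}\,\omega\,r^k=0,\qquad\forall\,H\in\mathcal A.
\end{equation}
\end{definition}

For $\omega=1$, condition \eqref{eq:model} says that $\int_{\B^d}\sigma(F)HW_b=0$. The function $n\cos^{n-1}\theta\cos(n+1)\theta$ is the derivative of $\cos^n\theta\sin n\theta$. Hence \eqref{eq:moments} gives $\int_{\B^d}W_{n+1}=0$, and $(n+1,1,1)$ is a model by the mean-value property. It describes $f_\circ$ as $s\to-\infty$.

\begin{lemma}\label{lm:homogeneous}
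Let $(b,F,\omega)$ be a model and $f=e^{b\zeta/p}F(\xi)$. Then $\int_X\sigma(f)\,h\,\omega\,d\mu=0$ for every $h\in\mathcal O(X)$ such that $e^{A|s|}h\in L^p(\mu)$ for all $A$.
\end{lemma}

\begin{proof}
We have $\sigma(f)h=\sigma(F)e^{-ib\theta}G$, where $G=e^{b\zeta/q}h$. By the mean-value inequality, $G$ decays exponentially in $s$, locally uniformly in $(\theta,\xi)\in\Sigma$. By Cauchy's theorem, $H(\xi):=\int_\R G(s+i\theta,\xi)\,ds$ does not depend on $\theta$. It is holomorphic on $\B^d$, and H\"older's inequality gives $\int_{\B^d}|H|^pW_0<\infty$, that is, $H\in\mathcal A$. Now apply Fubini's theorem and \eqref{eq:model}.
\end{proof}

\subsection{Existence of a singular model}

On the ball, the solution $e^{b\zeta/p}F$ corresponds to $e^{b\zeta/p}F/f_\circ$. This function is unbounded near $(-1,0)$ if $b<n+1$.

\begin{proposition}\label{prop:singular}
There is a constant $C_p$ such that for all large $n$ there exists a model $(\beta,F_*,1)$ with $1\le\beta\le C_p\sqrt n$.
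\end{proposition}

\begin{proof}
Put $J_b(F)=\int_{\B^d}|F|^pW_b$. We first show that $J_b$ takes a negative value for $b=B\sqrt n$, if $B=B(p)$ and then $n$ are chosen large. Let $0<\lambda<1$, and consider the random polynomial
\[
F=g_0+\sqrt\lambda\sum_{|\alpha|=n}\sqrt{\frac{n!}{\alpha!}}\,g_\alpha\,\xi^\alpha,
\]
where $g_0$ and the $g_\alpha$ are independent standard complex Gaussian variables. Then $F(\xi)$ is a centered complex Gaussian variable of variance $1+\lambda t^n$. Hence the expectation of $J_b(F)$ is a positive multiple of
\begin{equation}\label{eq:series}
\int_0^1(1+\lambda t^n)^{p/2}\,t^{d-1}W_b\,dt=\sum_{j=0}^\infty\binom{p/2}{j}\lambda^jI_j,\qquad I_j:=\int_0^1t^{jn+d-1}W_b\,dt.
\end{equation}
By \eqref{eq:moments} and Laplace's method, as $n\to\infty$,
\[
n^{k+3/2}I_j\longrightarrow k!\sqrt{2\pi}\,(j+1)^{-k-3/2}e^{-B^2/(2j+2)}.
\]
Also $|I_j|\le\int_0^1t^{d-1}W_0\,dt=O(n^{-k-3/2})$, uniformly in $j$. Take $\lambda=e^{-B^2/18}$. Then $n^{k+3/2}$ times \eqref{eq:series} converges to
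\[
k!\sqrt{2\pi}\,\sum_{j=0}^\infty\binom{p/2}{j}(j+1)^{-k-3/2}\exp\left\{-\frac{B^2}{18}\Big(j+\frac9{j+1}\Big)\right\}.
\]
The quantity $j+9/(j+1)$ attains its minimum only at $j=2$, and $\binom{p/2}{2}=p(p-2)/8<0$. So the sum is negative for large $B$. Put $C_p=B$.

Now define
\[
\beta:=\inf\{b\ge1:\ J_b(F)<0\ \text{for some }F\in\mathcal A\}\le C_p\sqrt n.
\]
Since $J_1\ge0$ and $|J_b(F)-J_{b'}(F)|\le C|b-b'|\,\|F\|_{\mathcal A}^p$, we have $J_\beta\ge0$ on $\mathcal A$. Moreover, there are unit vectors $F_j\in\mathcal A$ with $J_\beta(F_j)\to0$. We may assume that $F_j\to F_*$ locally uniformly. The function $w_\beta$ has a positive lower bound near $x=0$. This implies that $F_*\ne0$, since otherwise $\liminf J_\beta(F_j)>0$. By Fatou's lemma it also implies that $J_\beta(F_*)\le0$. Thus $F_*$ minimizes $J_\beta$, and the first variation gives \eqref{eq:model}.
\end{proof}

We now fix $n$ so large that Proposition \ref{prop:singular} applies and $\beta<n+1$.

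\section{Deformation of the singular model}

Condition \eqref{eq:model} involves $\omega$ only through the oscillatory integral $\int e^{-ib\theta}\omega r^k\,d\theta$. The next lemma lets us increase $b$ without changing this integral. For large $b$, a very small relative change of $\omega$ will then suffice to modify the integral at will in the interior.

\begin{lemma}\label{lm:weights}
There is a positive integer $k$ such that the following holds for all $d\ge1$ and $0\le b'\le b$. Let $N=(b^2-b'^2)/(2k)$ and
\[
\eta:=2\,\frac{W_{b'}e^{-Nx}-W_b}{W_0+W_{2b}}\,\cos b\theta.
\]
Then $w_0+w_{2b}\ge k^{-1/2}$, $\eta\in C^\infty(\overline\Sigma)$, $|\eta|\le\frac14$ and $\LL\eta\le\frac k8\Theta$.
\end{lemma}

The proof is a Gaussian approximation and is given in the appendix.

\begin{proposition}\label{prop:path}
There is a path of models $(b_\lambda,F_\lambda,\omega_\lambda)$, $0\le\lambda\le1$, continuous in $\R\times\mathcal A\times C^\infty(\overline\Sigma)$, which joins $(n+1,1,1)$ to $(\beta,F_*,1)$.
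\end{proposition}

\begin{proof}
Put $\beta_\lambda=(1-\lambda)(n+1)+\lambda\beta$. We first construct continuous paths $F_\lambda\in\mathcal A\setminus\{0\}$ and $V_\lambda\in C_0^\infty(\B^d,\R)$, with supports in a fixed compact set, such that $F_0=1$, $F_1=F_*$, $V_0=V_1=0$ and
\begin{equation}\label{eq:slice}
\int_{\B^d}\sigma(F_\lambda)\,H\,(W_{\beta_\lambda}+V_\lambda)=0,\qquad\forall\,H\in\mathcal A.
\end{equation}
Choose $\chi\in C_0^\infty(\B^d)$, $\chi\ge0$, such that $W_{\beta_\lambda}+\chi\asymp x^{k+1/2}$ uniformly in $\lambda$. After multiplying $F_*$ by a unimodular constant, we may assume that $\mathrm{Re}\int\sigma(F_*)\chi\ge0$. Let $g_\lambda=(1-\lambda+\lambda\sigma(F_*))\chi$. Using \eqref{eq:rep}, define $F_\lambda$ by
\[
\int_{\B^d}\sigma(F_\lambda)\,H\,(W_{\beta_\lambda}+\chi)=\int_{\B^d}g_\lambda H,\qquad\forall\,H\in\mathcal A.
\]
It depends continuously on $\lambda$, and uniqueness gives $F_0=1$ and $F_1=F_*$. Taking $H=1$, we see that $F_\lambda\ne0$ for $\lambda<1$. The measure $\nu_\lambda=(\sigma(F_\lambda)\chi-g_\lambda)\,dV$ vanishes for $\lambda=0,1$ and satisfies
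\[
\int H\,d\nu_\lambda=-\int\sigma(F_\lambda)HW_{\beta_\lambda}.
\]
In particular, $\int F_\lambda\,d\nu_\lambda$ is real. Lemma \ref{lm:balayage}, applied to $(F_\lambda,\nu_\lambda)$, provides $V_\lambda$.

For $b\ge\beta_\lambda$, take $N$ and $\eta$ from Lemma \ref{lm:weights} with $b'=\beta_\lambda$, and set
\[
\omega_{b,\lambda}:=e^{Nx}(1+\eta+\eta'),\qquad\eta':=\frac{2V_\lambda e^{-Nx}}{W_0+W_{2b}}\cos b\theta.
\]
Since $\int r^k\cos^2b\theta\,d\theta=(W_0+W_{2b})/2$, we have
\[
\int e^{-ib\theta}\,\omega_{b,\lambda}\,r^k\,d\theta=W_{\beta_\lambda}+V_\lambda.
\]
So \eqref{eq:model} follows from \eqref{eq:slice}. For $\lambda=0,1$ we have $\eta'=0$. In general, $x$ is bounded away from $0$ on the support of $V_\lambda$, so that $\|\eta'\|_{C^2}=O(e^{-cb^2})$ uniformly in $\lambda$. Fix $\bar b\ge n+1$ large. If $\lambda\in\{0,1\}$ or $b=\bar b$, then $|\eta+\eta'|\le\frac12$ and $\LL(\eta+\eta')\le\frac k4\Theta$, by \eqref{eq:Theta}. Since $\LL x\le0$, it follows that
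\[
\LL\log\omega_{b,\lambda}\le\frac{\LL(\eta+\eta')}{1+\eta+\eta'}\le\frac k2\,\Theta.
\]
Thus $(b,F_\lambda,\omega_{b,\lambda})$ is a model in these cases. Note that $\omega_{n+1,0}=\omega_{\beta,1}=1$. We obtain the required path in three stages: increase $b$ from $n+1$ to $\bar b$ with $\lambda=0$; increase $\lambda$ from $0$ to $1$ with $b=\bar b$; decrease $b$ from $\bar b$ to $\beta$ with $\lambda=1$.
\end{proof}

\section{Unboundedness of $K_p(\cdot,z)$}

The aim of this section is to prove the following weighted form of Theorem \ref{th:negative}.

\begin{proposition}\label{prop:glue}
There exist a positive function $\omega\in C^\infty(\overline X)$, a function $f\in A^p(X,\mu)$ and constants $c\in\C$, $c'>0$ such that
\begin{enumerate}
\item[$(1)$] $\LL\log\omega\le\frac{3k}4\Theta$;
\item[$(2)$] $\omega-1$ and all its derivatives are $O(e^{-A|s|})$ for every $A$;
\item[$(3)$] $\int_X\sigma(f)\,h\,\omega\,d\mu=c\,h(o)$ for all $h\in A^p(X,\mu)$;
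\item[$(4)$] $e^{-\beta j/p}f(\zeta+j,\xi)\to c'e^{\beta\zeta/p}F_*(\xi)$ uniformly on compact subsets of $X\cap\{|s|<3\}$, as the integer $j\to-\infty$.
\end{enumerate}
\end{proposition}

Fix the path of Proposition \ref{prop:path}, so that $1\le b_\lambda\le\bar b$. The construction depends on a small number $\eps>0$ and on a rapidly increasing sequence $S_1,S_2,\dots$, which is chosen after $\eps$. The constants $C$, $c$ and $C_l$ in the estimates below are independent of $\eps$, of this sequence and of the integer $j$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly in $j$ and in the sequence.

\subsection{An approximate solution}

For $a\in\R$, let $(b^a,F^a,\omega^a)$ be the model with parameter $\lambda=\min\{1,(-\eps a-1)_+\}$. It is the regular model for $a\ge-1/\eps$, and the singular one for $a\le-2/\eps$. Put
\[
M(s):=\exp\Big(-\int_s^0b^a\,da\Big)\quad(s\le0),\qquad M(s):=e^{-(n+1)s}\quad(s\ge0).
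\]
On each half-line, $\log M$ decreases away from $0$ at a rate between $1$ and $\bar b$. Define
\[
f^a:=M(a)^{1/p}e^{b^a(\zeta-a)/p}F^a(\xi)\quad(a\le-1/\eps),\qquad f^a:=f_\circ\quad(a>-1/\eps).
\]
For $a\le-2/\eps$ we have $f^a=c'e^{\beta\zeta/p}F_*$, with $c'>0$ independent of $a$. For $j\in\mathbb Z$ put
\[
X_j:=X\cap\{|s-j|<3\},\qquad\|g\|_{p,j}:=\Big(\frac1{M(j)}\int_{X_j}|g|^p\,d\mu\Big)^{1/p},
\]
and define $\|g\|_{q,j}$ in the same way. The following properties are consequences of the uniform continuity of the path and of the identity $f_\circ=e^{(n+1)\zeta/p}(1+e^\zeta)^{-2(n+1)/p}$.
\begin{enumerate}
\item[(i)] $\|f^a\|_{p,j}\le Ce^{C|a-j|}$.
\item[(ii)] If $|a-j|$ stays bounded, then $\|f^a-f^j\|_{p,j}+\|\omega^a-\omega^j\|_{C^2}=o(1)$.
\item[(iii)] If $|j|\ge4/\eps$ and $|a-j|\le|j|/2$, then $f^a=f^j$ and $\omega^a=1$.
\end{enumerate}

We patch the functions $f^a$ together by the holomorphic partition of unity $\kappa(\zeta-a)$, where $\kappa(\zeta)=\pi^{-1/2}e^{-\zeta^2}$. On $X$ we have $\int_\R\kappa(\zeta-a)\,da=1$ and $|\kappa(\zeta-a)|\le Ce^{-(s-a)^2}$. Let $\varrho\in C_0^\infty(-1,1)$ be nonnegative with integral $1$, and set
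\begin{gather*}
\tilde f:=\int_\R\kappa(\zeta-a)f^a\,da,\qquad\tilde\omega:=\int_\R\varrho(s-a)\,\omega^a\,da,\\
R:=\sigma(\tilde f)\,\tilde\omega-\int_\R\kappa(\zeta-a)\,\sigma(f^a)\,\omega^a\,da.
\end{gather*}
Then $\tilde f$ is holomorphic, $\|\tilde f\|_{p,j}\le C$ and $C^{-1}\le\tilde\omega\le C$. The function $\tilde\omega$ is smooth on $\overline X$ and equals $1$ for large $|s|$. From (i)--(iii) and \eqref{eq:cont} we obtain
\begin{gather}
\|\tilde\omega-\omega^j\|_{C^2(X_j)}=o(1),\label{eq:weight_close}\\
\|\tilde f-f^j\|_{p,j}+\|R\|_{q,j}\ \le\ \begin{cases}o(1)&\text{for all }j,\\ Ce^{-cj^2}&\text{for }|j|\ge4/\eps.\end{cases}\label{eq:residual}
\end{gather}
Given $h\in A^p(X,\mu)$, apply Lemma \ref{lm:homogeneous} (for $a\le-1/\eps$) or \eqref{eq:circ} (for $a>-1/\eps$) to $\kappa(\zeta-a)h$, and integrate in $a$. Fubini's theorem applies in view of (i), and gives
\begin{equation}\label{eq:approx}
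\int_X\sigma(\tilde f)\,h\,\tilde\omega\,d\mu-\int_XRh\,d\mu=c_0\,h(o)
\end{equation}
for some constant $c_0$.

\subsection{An auxiliary problem}

The error $R$ extends up to the boundary, where Lemma \ref{lm:balayage} is not available. We move it into the interior by solving an auxiliary problem whose weight has large curvature. For $N\ge k$ define
\[
\phi_N(r):=\int_0^r\Big(N(2-u)-\frac ku\Big)_+du,\qquad0\le r\le1.
\]
Then $0\le\phi_N,\phi_N'\le2N$, and $\phi_N=0$ for $r\le k/(2N)$. The function $k\log r+\phi_N(r)-N(2r-r^2/2)$ has derivative $(k/r-N(2-r))_+$, so it is concave and nondecreasing. Since $-r$ is psh, we get
\[
\LL(-k\log r-\phi_N(r))\ge N\LL(r^2/2-2r)\ge N\big(|d\xi|^2+\tfrac14\cos\theta\,|d\zeta|^2+|\partial r|^2\big)\ge2c_1N\ee.
\]
Here $c_1>0$, because the form in parentheses is positive definite on the compact set $\overline\Sigma$.

Let $N_l=A_0(l+\bar b+1)^2$ for $l\ge0$, where $A_0$ is a large constant, independent of $\eps$, to be fixed below. Put $S_0=0$, and require that
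\[
S_1\ge20/\eps,\qquad S_{l+1}\ge16S_l,\qquad S_l\ge32N_l\quad(l\ge1).
\]
Further lower bounds on $S_l$ will be imposed as we go. Define
\begin{align*}
\phi&:=\phi_{N_0}(r)+\sum_{l\ge1}\big(1-\vartheta(2s/S_l)\big)\big(\phi_{N_l}(r)-\phi_{N_{l-1}}(r)\big),\\
N(s)&:=N_0+\sum_{l\ge1}\big(1-\vartheta(2s/S_l)\big)(N_l-N_{l-1}).
\end{align*}
At each point, $\phi$ is a convex combination of two consecutive functions $\phi_{N_l}$. The terms in $\LL\phi$ which contain derivatives of $\vartheta$ are $O(N_l/S_l)=O(1)$. Hence, for large $A_0$,
\begin{equation}\label{eq:curvature}
\LL(-k\log r-\phi)\ge c_1N(s)\,\ee,\qquad\text{and}\qquad N(s)\ge N_l\ \text{ for }|s|\ge S_l/4.
\end{equation}
Moreover, $1\le e^\phi\le Ce^{|s|/2}$. Put $d\hat\mu=e^\phi d\mu$. Since $M(s)\le e^{-|s|}$, we have $\tilde f\in A^p(X,\hat\mu)$ and $R\in L^q(\mu)$. By \eqref{eq:rep}, there is $f\in A^p(X,\hat\mu)$ such that
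\begin{equation}\label{eq:aux}
\int_X\big(\sigma(f)-\sigma(\tilde f)\big)\,h\,\tilde\omega\,d\hat\mu=-\int_XRh\,d\mu,\qquad\forall\,h\in A^p(X,\hat\mu).
\end{equation}
Write $v=f-\tilde f$ and $m=(|f|+|\tilde f|)^{p-2}$.

\begin{lemma}\label{lm:Agmon}
There is a constant $c_2>0$, independent of $A_0$, with the following property. If $\psi=\psi(s)$ is smooth, bounded above, and satisfies $\psi'^2+|\psi''|\le c_2N(s)$, then
\[
\int_Xe^\psi m|v|^2\,d\mu\le C\sum_{i\in\mathbb Z}M(i)\,\|R\|_{q,i}^2\,\sup_{X_i}e^\psi.
\]
\end{lemma}

\begin{proof}
The integral $I:=\int e^\psi m|v|^2d\hat\mu$ is finite, since $m|v|^2\le(|f|+|\tilde f|)^p$. As $p<2$, it follows from \eqref{eq:curvature} that the weight
\[
\varphi:=\psi-k\log r-\phi+(2-p)\log(|f|+|\tilde f|)
\]
satisfies $\LL\varphi\ge\frac12c_1N(s)\ee$ when $c_2\le c_1$. By \eqref{eq:Hormander}, there is a solution of $\dbar u=v\,\dbar e^\psi$ with
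\[
\int_Xe^{-\psi}m|u|^2\,d\hat\mu\le Cc_2I.
\]
The function $h=e^\psi v-u$ is holomorphic and $\int e^{-\psi}m|h|^2d\hat\mu\le CI$. Since $\psi$ is bounded above, \eqref{eq:Holder} shows that $h\in A^p(X,\hat\mu)$. Substitute $h$ into \eqref{eq:aux}. By \eqref{eq:mono}, \eqref{eq:cont} and the Cauchy-Schwarz inequality,
\[
cI\le C\int_Xm|v||u|\,d\hat\mu+\int_X|R||h|\,d\mu\le C\sqrt{c_2}\,I+C\sqrt I\,\Big(\int_Xe^\psi m^{-1}|R|^2d\mu\Big)^{1/2}.
\]
For small $c_2$ this gives $I\le C\int e^\psi m^{-1}|R|^2d\mu$.

Where $|v|\le|\tilde f|$, we have $m^{-1}\le C|\tilde f|^{2-p}$. Elsewhere $|f|+|\tilde f|\le3|v|$, so that $(|f|+|\tilde f|)^p\le9m|v|^2$. There Young's inequality gives $m^{-1}|R|^2\le\gamma\,m|v|^2+C_\gamma|R|^q$ for any $\gamma>0$. Taking $\gamma$ small, we obtain
\[
I\le C\int_Xe^\psi\big(|\tilde f|^{2-p}|R|^2+|R|^q\big)\,d\mu.
\]
Now apply H\"older's inequality on each $X_i$, using that $q>2$ and that $\|\tilde f\|_{p,i}$ and $\|R\|_{q,i}$ are bounded.
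\end{proof}

We apply the lemma to the functions
\[
\psi_1=-(\bar b+1)\sqrt{1+(s-j)^2}\qquad\text{and}\qquad\psi_2=-(l+\bar b)\,|j|\,\vartheta(s/j),
\]
where in the second case $l\ge1$ and $|j|\ge S_l$. The derivatives of $\psi_2$ are $O(l+\bar b)$ and are supported in $\{|s|\ge S_l/4\}$. So we can fix $A_0$ so large that all these functions satisfy the hypothesis of the lemma.

Since $M(i)\le M(j)e^{\bar b|i-j|}$, the choice $\psi_1$ and \eqref{eq:residual} give $\int_{X_j}m|v|^2d\mu=o(1)M(j)$.

The function $\psi_2$ is nonpositive, vanishes on $X_j$, and equals $-(l+\bar b)|j|$ on $X_i$ for $|i|\le|j|/5$. For the remaining $i$ we have $|i|\ge4/\eps$. Hence, if $S_l$ is large enough,
\[
\int_{X_j}m|v|^2d\mu\le Ce^{-(l+\bar b)|j|}+Ce^{-cj^2}\le CM(j)\,e^{-l|j|}.
\]
Finally, \eqref{eq:Holder} gives $\|v\|_{p,j}^2\le C(1+\|v\|_{p,j})^{2-p}M(j)^{-1}\int_{X_j}m|v|^2d\mu$. We conclude that
\begin{equation}\label{eq:v}
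\|v\|_{p,j}=o(1)\quad\text{for all }j,\qquad\|v\|_{p,j}\le Ce^{-l|j|/2}\quad\text{for }|j|\ge S_l,\ l\ge1.
\end{equation}
Together with \eqref{eq:residual}, this proves assertion (4) of Proposition \ref{prop:glue}.

\subsection{Correction of the weight}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
By \eqref{eq:approx} and \eqref{eq:aux}, for $h\in A^p(X,\hat\mu)$ we have
\begin{equation}\label{eq:source}
\int_X\sigma(f)\,h\,\tilde\omega\,d\mu+\int_Xh\,d\nu=c_0h(o),\qquad d\nu:=\big(\sigma(f)-\sigma(\tilde f)\big)(e^\phi-1)\,\tilde\omega\,d\mu.
\end{equation}
Let $\nu_j$ be the restriction of $\nu$ to $\{j-\frac12\le s<j+\frac12\}$, and define $l=l(j)$ by $S_l\le|j|<S_{l+1}$. Then $\nu_j$ is supported in $\{r\ge k/(2N_{l+1})\}$, hence in a compact subset of $X_j$. Put $\gamma_j=\mathrm{Im}\int f\,d\nu_j$. By \eqref{eq:cont} and the mean-value inequality,
\[
M(j)^{-1/q}\|\nu_j\|+M(j)^{-1}|\gamma_j|\le C_l\,\|v\|_{p,j}^{p-1}.
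\]
Let $\Lambda_j$ be the supremum of $C_{l(i)}\|v\|_{p,i}^{p-1}$ over $|i|\ge|j|$. If the numbers $S_l$ are large enough, then \eqref{eq:v} gives
\begin{equation}\label{eq:Lambda}
\Lambda_j=o(1)\quad\text{for all }j,\qquad\Lambda_j\le e^{-(p-1)l|j|/4}\quad\text{for }l=l(j)\ge1.
\end{equation}

Let $K_0=\{\zeta=0,\ |\xi|\le1/2\}$. The family $\{F_\lambda\}$ is compact and does not contain $0$, so that $M(j)^{-1/p}\max_{K_0}|f^j(\zeta+j,\xi)|$ has a positive lower bound. By \eqref{eq:residual} and \eqref{eq:v}, for small $\eps$ all the functions $M(j)^{-1/p}f(\zeta+j,\xi)$ belong to the fixed compact family
\[
\mathcal F=\Big\{g\in\mathcal O(X_0):\ \int_{X_0}|g|^p\,d\mu\le C,\ \ \max_{K_0}|g|\ge c\Big\}.
\]
Choose points $P_j\in K_0+(j,0)$ with $|f(P_j)|\ge cM(j)^{1/p}$. As $f^0=f_\circ$, we may take $P_0=o$. Let $\pi_j$ be the Dirac measure at $P_j$ divided by $f(P_j)$.

Lemma \ref{lm:balayage} requires real total mass against $f$, so we transport the imaginary parts $\gamma_j$ towards $o$. Put
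\[
\Gamma_j=\sum_{i\ge j}\gamma_i\quad(j>0),\qquad\Gamma_j=\sum_{i\le j}\gamma_i\quad(j<0),\qquad\Gamma_0=\sum_{i\in\mathbb Z}\gamma_i.
\]
Since $M$ decreases geometrically away from $0$, we have $|\Gamma_j|\le CM(j)\Lambda_j$. Define
\begin{align*}
\nu_j'&:=\nu_j-i\Gamma_j\pi_j+i\Gamma_{j\pm1}\pi_{j\pm1}\qquad(\pm j>0),\\
\nu_0'&:=\nu_0-i\Gamma_0\pi_0+i\Gamma_1\pi_1+i\Gamma_{-1}\pi_{-1}.
\end{align*}
Then $\int f\,d\nu_j'$ is real, $\|\nu_j'\|\le CM(j)^{1/q}\Lambda_j$, and $\sum_j\nu_j'=\nu-i\Gamma_0\pi_0$. After translation by $-j$, the support of $\nu_j'$ lies in a compact subset of $X_0$ that depends only on $l(j)$. Apply Lemma \ref{lm:balayage} to the translates of $M(j)^{-1/p}f$ and $M(j)^{-1/q}\nu_j'$, and divide the resulting function by $r^k$. We obtain real functions $\eta_j\in C_0^\infty(X_j)$ with
\[
\int h\,d\nu_j'=\int_X\sigma(f)\,h\,\eta_j\,d\mu,\qquad\|\eta_j\|_{C^{l+2}}\le C_l\Lambda_j,\qquad l=l(j).
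\]
By \eqref{eq:Lambda}, after increasing the numbers $S_l$ once more, we have $\|\eta_j\|_{C^2}=o(1)$ for all $j$, and $\|\eta_j\|_{C^{l+2}}\le e^{-(p-1)l|j|/8}$ for $l=l(j)\ge1$.

Set $\omega:=\tilde\omega+\sum_j\eta_j$. The sum is locally finite on $\overline X$, and assertion (2) holds because $l(j)\to\infty$. By \eqref{eq:weight_close}, we have $\|\omega-\omega^j\|_{C^2(X_j)}=o(1)$. Thus, for small $\eps$, $\omega$ is positive and (1) follows from $\LL\log\omega^j\le\frac k2\Theta$ and \eqref{eq:Theta}.

For $h\in A^p(X,\hat\mu)$, the series $\sum_j\int h\,d\nu_j'$ converges absolutely, since $\int|h|\,d|\nu|<\infty$ and $|\Gamma_j\int h\,d\pi_j|\le CM(j)^{1/q}\|h\|_{L^p(\mu)}$. Hence \eqref{eq:source} becomes
\[
\int_X\sigma(f)\,h\,\omega\,d\mu=\big(c_0-i\Gamma_0/f(o)\big)\,h(o).
\]
For general $h\in A^p(X,\mu)$, apply this to $e^{-\gamma\zeta^2}h\in A^p(X,\hat\mu)$ and let $\gamma\to0+$. This proves (3).
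\end{proof}

\subsection{Construction of the domain}

\begin{proof}[Proof of Theorem \ref{th:negative}]
Take $\omega$ and $f$ from Proposition \ref{prop:glue}, and regard $\omega$ as a function on $\B^{d+1}$ by means of $\Psi$. The inverse map is given by $\zeta=\log\frac{1+z_1}{1-z_1}$ and $\xi=z'/\sqrt{1-z_1^2}$. It is smooth up to the boundary away from $(\pm1,0)$, and each of its derivatives grows at most exponentially in $|s|$. By (2), $\omega$ extends to a positive smooth function on the closed ball. Define
\[
\Omega:=\big\{(z,y)\in\B^{d+1}\times\C^k:\ |y|^2<(1-|z|^2)\,\omega(z)^{1/k}\big\}\subset\C^n.
\]
This is a bounded domain with the smooth defining function $|y|^2-(1-|z|^2)\omega^{1/k}$.

At a boundary point with $y=0$, the Levi form on the complex tangent space is $|dy|^2+\omega^{1/k}|dz|^2$, which is positive. At a boundary point with $y\ne0$, we use the defining function $\log|y|^2+U(z)$, where $U=-\log(1-|z|^2)-\frac1k\log\omega$. By (1), $\LL U\ge\frac14\Theta>0$. The Levi form of $\log|y|^2+U$ therefore vanishes only in the radial direction of $y$, which is not tangential. Thus $\Omega$ is strongly pseudoconvex.

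Let $g(z,y):=(f/f_\circ)(\Psi^{-1}(z))$. The fibers of $\Omega$ are balls whose volume is a constant multiple of $(1-|z|^2)^k\omega$. So \eqref{eq:pullback} shows that $g\in A^p(\Omega)$. If $H\in A^p(\Omega)$, then the mean-value inequality in the fibers shows that $h:=f_\circ\cdot H(\Psi,0)$ lies in $A^p(X,\mu)$. The mean-value property and (3) give
\[
\int_\Omega\sigma(g)H=\mathrm{const}\int_X\sigma(f)\,h\,\omega\,d\mu=\mathrm{const}\cdot H(0).
\]
Since $g\ne0$, we conclude that $K_p(\cdot,0)$ is a nonzero multiple of $g$.

Choose $\xi_0\in\B^d$ with $F_*(\xi_0)\ne0$. Along the curve $(\Psi(s,\xi_0),0)$, as $s\to-\infty$, we have $\delta\asymp e^s$ and $|f_\circ|^p\asymp e^{(n+1)s}$, while $|f|^p\asymp e^{\beta s}$ by (4). This proves the first assertion. Using (4) on a small ball around $(0,\xi_0)$, we also obtain
\[
\int_\Omega|g|^\tau\asymp\int_X|f/f_\circ|^\tau|f_\circ|^p\,d\mu\gtrsim\sum_{j\ll0}\exp\Big\{j\Big(n+1-\frac\tau p(n+1-\beta)\Big)\Big\}.
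\]
The last series diverges when $\tau\ge p(n+1)/(n+1-\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projection}]
Let $f=m_p(\cdot,0)$. Take a small ball around $0$ on which $|\sigma(f)-1|<1/2$. Choose nonnegative radial test functions $\varrho_1,\varrho_2$ in this ball, with disjoint supports and integral $1$, and put
\[
\varrho=\tfrac12m_p(0)^p\big((1+i)\varrho_1+(1-i)\varrho_2\big).
\]
Then $|1-\varrho|\ge1/\sqrt2$, so that $\sigma(f)-\varrho$ has no zero in the ball. Define $g$ by $\sigma(g)=\sigma(f)-\varrho$. Since $\sigma$ is a diffeomorphism of $\C\setminus\{0\}$, we have $u:=f-g\in C_0^\infty(\Omega)$. By \eqref{eq:RPF} and the mean-value property, $\int\sigma(g)h=0$ for all $h\in A^p(\Omega)$. Hence $\|g\|_p\le\|g+h\|_p$ for all such $h$, which means that $P_pu=f$.
\end{proof}

The proof of Lemma \ref{lm:Agmon} breaks down for $p=1$, where \eqref{eq:mono} degenerates, and for $p>2$, where $(2-p)\log(|f|+|\tilde f|)$ is not psh. The method also says nothing about the sharpness of Theorem \ref{th:positive} in small dimensions. We do not settle the following

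\begin{problem}
What is the order of $\tau_n(p)-p$ for $p=1$ and for $p>2$? Is $K_p(\cdot,z)$ bounded on every smooth strongly pseudoconvex domain in $\C^2$?
\end{problem}

\section{Appendix: Proof of Lemma \ref{lm:weights}}

In this section $C$ denotes absolute constants, and $\eps_k$ denotes quantities that depend only on $k$ and tend to $0$ as $k\to\infty$.

Let $S(u)=(1-\cos\sqrt{2u})/u$. This is an entire function with $S(0)=1$. The substitution $\theta=y\sqrt{2x/k}$ gives
\[
W_b=\sqrt{2/k}\;x^{k+1/2}\int_\R g_k(x,y)\cos(\gamma y)\,dy,\qquad\gamma:=b\sqrt{2x/k}.
\]
Here $g_k(x,y)=\big(1-k^{-1}y^2S(xy^2/k)\big)^k$ on the interval around $y=0$ where the bracket is positive, and $g_k=0$ elsewhere. On this interval $|\theta|\le\pi/2$, so that $S\ge8/\pi^2$. It follows that, for $k\ge12$, the derivatives of $g_k$ in $(x,y)\in[0,1]\times\R$ of order at most $6$ are bounded by $C(1+|y|)^Ce^{-4y^2/\pi^2}$. As $k\to\infty$, they converge locally uniformly to the corresponding derivatives of $e^{-y^2}$. Integrating by parts four times, we get
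\[
\Big|\partial_x^i\partial_\gamma^j\Big(\int_\R g_k(x,y)\cos(\gamma y)\,dy-\sqrt\pi\,e^{-\gamma^2/4}\Big)\Big|\le\frac{\eps_k}{(1+\gamma)^4},\qquad i+j\le2,
\]
where $x$ and $\gamma$ are treated as independent variables.

Put $T_b=\gamma^2/4=b^2x/(2k)$. For fixed $b$, the operator $D=x\,d/dx$ acts as $x\partial_x+\frac12\gamma\partial_\gamma$. Therefore
\[
W_b=\sqrt{2\pi/k}\;x^{k+1/2}\big(e^{-T_b}+E_b\big),\qquad|D^jE_b|\le\frac{\eps_k}{1+T_b}\quad(j=0,1,2),
\]
uniformly in $b$ and $x$. In particular, $w_0+w_{2b}\ge k^{-1/2}$ for large $k$, and $\eta$ is smooth on $\overline\Sigma$. Since $Nx=T_b-T_{b'}$, we have $\eta=\alpha(x)\cos b\theta$ with
\[
\alpha=2\,\frac{E_{b'}e^{-Nx}-E_b}{1+E_0+e^{-T_{2b}}+E_{2b}}.
\]
Now $|D^je^{-Nx}|\le C/(1+Nx)$ and $(1+T_{b'})(1+Nx)\ge1+T_b$. The denominator is at least $1/2$, and its first two $D-$derivatives are bounded. Hence
\begin{equation}\label{eq:alpha}
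|D^j\alpha|\le\frac{\eps_k}{1+T_b},\qquad j=0,1,2.
\end{equation}

On $X$ we have $r\le x\cos\theta$, $\sin^2\theta\le2x$ and $\partial x=\partial r+\sin\theta\,\partial\theta$. So \eqref{eq:Theta} gives
\[
\frac{|d\zeta|^2}x+\frac{|d\xi|^2}x+\frac{|\partial x|^2}{x^2}\le C\Theta.
\]
Since $\LL x=-|d\xi|^2$, $\LL\theta=0$ and $|\partial\theta|=|d\zeta|/2$, it follows from \eqref{eq:alpha} that
\begin{align*}
\LL\eta&\le|x^2\alpha''|\,\frac{|\partial x|^2}{x^2}+|D\alpha|\,\frac{|d\xi|^2}x+b\,|D\alpha|\,\frac{|\partial x|}x\,|d\zeta|+\frac{b^2}4|\alpha|\,|d\zeta|^2\\
&\le\eps_k\,\frac{(1+b\sqrt x)^2}{1+T_b}\,\Theta\ \le\ C\eps_k\,k\,\Theta.
\end{align*}
Also $|\eta|\le\eps_k$. None of these bounds depends on $d$, $b$ or $b'$, so it suffices to take $k$ large. \qed

\end{document}
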